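\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
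\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rex}{R^{\mathrm{ex}}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{Relative Richardson varieties without versality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pflueger proved that an intersection of two relative Schubert varieties, defined by versal flags over a smooth base, is cohomologically equivalent to its image. We consider arbitrary flags over an arbitrary base, for any reductive group. The conclusion holds whenever the locus of excess intersection has fibers of dimension at most one, and this bound is sharp. In positive characteristic it always holds after perfection. We then show that some hypothesis is needed even when the base is a point. In every characteristic, there are two Schubert varieties in a Grassmannian such that the structure sheaf of their intersection has higher cohomology, and the same happens for reduced intersections. We give an application to Brill-Noether varieties of special curves.
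\end{abstract}

\maketitle

\section{Introduction}

Two Schubert varieties defined by transverse flags meet in a \emph{Richardson variety}, whose structure sheaf has no higher cohomology \cite{BL}. This vanishing often persists when the flags are not transverse. For instance, the lines in $\PP^3$ meeting two distinct coplanar lines form two planes glued along a line, and this surface has $H^1(\cO)=H^2(\cO)=0$.

Chan and Pflueger \cite[Theorem 1.1]{CP} proved a version of the vanishing for families. Their base $S$ is smooth, and their two flags are \emph{versal}, meaning that they define a smooth morphism from $S$ to the stack of pairs of flags. They show that the intersection $R$ of two relative Schubert varieties is then normal and Cohen-Macaulay of the expected dimension. They also show that the map $\pi$ from $R$ to its scheme-theoretic image $S'$ is a \emph{cohomological equivalence}:
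\[
\pi_*\cO_R=\cO_{S'}\qquad\text{and}\qquad R^i\pi_*\cO_R=0\quad\text{for } i>0.
\]
In this article we ask what remains true for arbitrary flags. We work over an algebraically closed field $k$ of any characteristic. Schemes, other than perfections, are of finite type over $k$.

Let $G$ be a connected reductive group, $B\subseteq P$ a Borel and a parabolic subgroup, and $N=\dim G/B$. Let $\cH$ be a $G$-torsor on a scheme $S$. A \emph{flag} is a section of $\cH/B\to S$; for $G=\GL_d$ this is a complete flag in a vector bundle. Take any two flags $\cP,\cQ$ and Weyl group elements $\sigma,\tau$ that are longest in their cosets modulo $W_P$, and put
\[
R=X_\sigma(\cP)\cap X_\tau(\cQ)\subseteq\cH/P.
\]
The expected codimension of $R$ is $c=2N-\ell(\sigma)-\ell(\tau)$. Let $D\subseteq S$ be the degeneracy locus where the relative position of $\cP$ and $\cQ$ is at most the Demazure product $\sigma\star\tau^{-1}$. These schemes are defined in \S\ref{ssec:schubert}.

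The \emph{excess locus} $\Rex\subseteq R$ is the closed set where the ideal of $R$ has grade less than $c$. If $S$ is Cohen-Macaulay, it is just the union of the components of $R$ of codimension less than $c$. Our first main theorem is proved in Section~\ref{sec:positive}.

\begin{thm}\label{thm:main}
Let $S$ be any scheme and $\cP,\cQ$ any two flags. Let $m$ be the largest dimension of a fiber of $\Rex\to S$, with $m=-\infty$ if $\Rex$ is empty.
\begin{enumerate}
\item If $S$ is Cohen-Macaulay and $\Rex$ is empty, then $R$ and $D$ are Cohen-Macaulay, of pure codimensions $c$ and $N-\ell(\sigma\star\tau^{-1})$ respectively.
\item We have $R^i\pi_*\cO_R=0$ for all $i\ge\max(1,m-1)$. If $m\le1$, then $R\to S'$ is a cohomological equivalence. If $m\le0$, then moreover $S'=D$.
\item If $k$ has positive characteristic, then $\mathbf R\pi_*\cO_{R_\perf}=\cO_{D_\perf}$, whatever the value of $m$.
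\end{enumerate}
\end{thm}

For versal flags $\Rex$ is empty, so this contains the cohomological part of the theorem of Chan and Pflueger. Normality does not survive, as the two planes above show. All three bounds in part (2) are sharp, already for $G=\GL_d$ and $S$ an affine space (Example~\ref{ex:sharp}).

The statement one would most like is a cohomological equivalence with no hypothesis at all. Example~\ref{ex:sharp} rules this out for families, but all of its fibers are projective spaces. It leaves open the basic case $S=\Spec k$, where part (3) might suggest that the statement is true. Our second main theorem shows that it is false. The proof occupies Section~\ref{sec:point}.

\begin{thm}\label{thm:point}
Over any algebraically closed field, the following hold.
\begin{enumerate}
\item There are two Schubert varieties in $\Gr(6014,12029)$ whose scheme-theoretic intersection $Y$ has $H^i(Y,\cO_Y)\ne0$ for $i=6000^2-2$.
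\item There are two Schubert varieties in $\Gr(6014,12030)$ whose reduced intersection $Y$ has $H^i(Y,\cO_Y)\ne0$ for $i=6000^2-1$.
\end{enumerate}
\end{thm}

Taking inverse images gives examples in complete flag varieties. We have not tried to make the numbers small.

\begin{remark}
The closest earlier result without versality is due to Anderson, Chen and Tarasca \cite{ACT}. They work in Grassmann bundles under dimension hypotheses, and compare $\cO_R$ with the structure sheaf of its image in K-theory. Like them, we pull back from a universal family, for which the statement is known (Proposition~\ref{prop:universal}). The device of bounding the dimension of the locus where a complex fails to be exact is familiar from \cite{GLP}. Resolutions of singularities in the versal case were constructed by Li \cite{Li}.
\end{remark}

\subsection*{Application to Brill-Noether varieties}
Pflueger \cite{Pf} proved the conjecture of \cite{CP} that the Brill-Noether flags of a general twice-marked curve are versal. Theorem~\ref{thm:main} also applies to special curves.

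\begin{cor}\label{cor:bn}
Let $(C,p,q)$ be any smooth projective twice-marked curve. If $G^{r,\alpha,\beta}_d(C,p,q)$ has the expected dimension $\rho$, then it is cohomologically equivalent to its scheme-theoretic image in $\Pic^d(C)$. The same holds if its components of dimension greater than $\rho$ have fibers of dimension at most one over $\Pic^d(C)$.
\end{cor}

\section*{Notation}

\begin{center}
\begin{tabular}{rl}
$X$, $N$ & The flag variety $G/B$ and its dimension\\
$X_\sigma(\cP)$ & Relative Schubert variety, of codimension $N-\ell(\sigma)$\\
$R$, $\Rex$, $S'$ & The intersection, its excess locus, and its image in $S$\\
$\cR$, $\cD$ & The schemes $R$ and $D$ for the universal pair of flags\\
$\PP(U)$, $\Gr(a,U)$ & Lines and $a$-dimensional subspaces in $U$\\
$\mathbf R\pi_*$, $\mathbf Lf^*$, $\otimes^{\mathbf L}$ & Derived functors
\end{tabular}
\end{center}

\section{Preliminaries}

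We collect the standard material needed for Theorem~\ref{thm:main}. Our reference for Schubert varieties is \cite{BK}.

\subsection{Relative Schubert varieties}\label{ssec:schubert}
Let $X=G/B$ and $X_\sigma=\overline{B\sigma B}/B$. Let $\cX_\sigma\subseteq X\times X$ be the closure of the $G$-orbit of $(B,\sigma B)$. The first projection $\cX_\sigma\to X$ is a locally trivial fibration with fiber $X_\sigma$. If $\sigma$ is longest in $\sigma W_P$, then $\cX_\sigma$ is the inverse image of a subvariety of $X\times G/P$, which is also locally trivial over $X$.

\'Etale locally on $S$ the torsor $\cH$ is trivial, and a flag $\cP$ is a morphism $S\to X$. Pulling back the subvariety of $X\times G/P$ defines $X_\sigma(\cP)$. Two flags give a morphism $f\colon S\to X\times X$, and $D$ is the inverse image of $\cD=\cX_{\sigma\star\tau^{-1}}$. Both schemes descend to the original base. For $G=\GL_d$ they agree with the schemes of \cite{CP}, up to the indexing of permutations.

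\begin{fact}[{\cite[\S\S3.3--3.4]{BK}}]\label{fact:bs}
Schubert varieties are Cohen-Macaulay. For any word in the simple reflections, reduced or not, with Demazure product $w$, the associated Bott-Samelson variety maps onto $X_w$ by a cohomological equivalence.
\end{fact}

Write $\cR\subseteq X\times X\times G/P$ for the scheme $R$ when $f$ is the identity. It is a locally trivial fibration over $G/P$ and has codimension $c$. The next statement is well known; for $\GL_d$ it is a case of \cite[Theorem 1.1]{CP}.

\begin{prop}\label{prop:universal}
We have $\mathbf R\pi_*\cO_{\cR}=\cO_{\cD}$.
\end{prop}

\begin{proof}
The map $G/B\to G/P$ is a fibration in flag varieties, so we may assume $P=B$. Everything is locally trivial over the first factor $X$, so we may fix the first flag. The map then becomes $\overline{B\sigma B}\times^BX_{\tau^{-1}}\to X$. Concatenate reduced words for $\sigma$ and $\tau^{-1}$. The resulting Bott-Samelson variety maps to $\overline{B\sigma B}\times^BX_{\tau^{-1}}$ by a morphism that is locally a product of two Bott-Samelson resolutions. By Fact~\ref{fact:bs}, this morphism and the composite map onto $X_{\sigma\star\tau^{-1}}$ are cohomological equivalences. The Leray spectral sequence gives the result.
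\end{proof}

\subsection{Two facts from commutative algebra}

\begin{fact}[The acyclicity lemma \cite{PS}]\label{fact:acyclic}
Let $F_c\to\cdots\to F_0$ be a complex of finite free modules over a Noetherian ring, with homology supported on $V(I)$. If $I$ has grade at least $c$, then $H_i(F_\bullet)=0$ for all $i>0$.
\end{fact}

\begin{fact}[{\cite[Lemma 3.16]{BS}}]\label{fact:perf}
Two perfect algebras over a perfect ring of positive characteristic are Tor-independent.
\end{fact}

\section{Cohomology without versality}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All assertions are \'etale local on $S$, so assume the flags are given by $f\colon S\to X\times X$. Consider the complex
\[
\cK=\cO_{X_\sigma(\cP)}\otimes^{\mathbf L}\cO_{X_\tau(\cQ)}
\]
on $S\times G/P$. Its cohomology in degree $0$ is $\cO_R$. Each factor is flat over $S$ with Cohen-Macaulay fibers, so it locally has a free resolution of length equal to its codimension. Hence $\cK$ is locally a free complex of length $c$. By Fact~\ref{fact:acyclic}, the truncation $\cK'$ of $\cK$ to negative degrees is supported on $\Rex$.

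In the universal case this gives $\cK=\cO_\cR$. By flatness of the two factors, $\cK$ is in general the derived pullback of $\cO_\cR$. Base change for the flat projection with fiber $G/P$, together with Proposition~\ref{prop:universal}, gives
\begin{equation}\label{eq:derived}
\mathbf R\pi_*\cK=\mathbf Lf^*\cO_\cD.
\end{equation}
The right side has no cohomology in positive degrees, and its cohomology in degree $0$ is $\cO_D$. The triangle $\cK'\to\cK\to\cO_R$ therefore yields an exact sequence and isomorphisms
\[
R^0\pi_*\cK'\to\cO_D\to\pi_*\cO_R\to R^1\pi_*\cK'\to0,
\qquad R^i\pi_*\cO_R\cong R^{i+1}\pi_*\cK'\quad(i\ge1).
\]
The cohomology sheaves of $\cK'$ lie in degrees at most $-1$, and their supports have fibers of dimension at most $m$. So $R^i\pi_*\cK'=0$ for $i\ge m$. This gives the vanishing in (2). If $m\le1$, it shows that $\cO_S\to\pi_*\cO_R$ is surjective, which means $\pi_*\cO_R=\cO_{S'}$. If $m\le0$, it shows that $\pi_*\cO_R=\cO_D$.

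In the situation of (1), $\cO_R=\cK$ has projective dimension at most $c$ and grade at least $c$. So $R$ is Cohen-Macaulay of pure codimension $c$. By \eqref{eq:derived} and (2), we have $\mathbf Lf^*\cO_\cD=\cO_D$. Let $s$ be any point of $D$, closed or not. A minimal free resolution of $\cO_\cD$ at $f(s)$ then pulls back to a minimal free resolution of $\cO_D$ at $s$. Thus $\cO_D$ has projective dimension exactly $N-\ell(\sigma\star\tau^{-1})$ at every point of $D$. The Auslander-Buchsbaum formula gives first the codimension of $D$, at its generic points, and then the Cohen-Macaulay property.

For (3), pass to the limit along Frobenius in Proposition~\ref{prop:universal} to obtain $\mathbf R\pi_*\cO_{\cR_\perf}=\cO_{\cD_\perf}$. Perfection commutes with fiber products. By Fact~\ref{fact:perf}, $S_\perf$ is Tor-independent of both $\cR_\perf$ and $\cD_\perf$ over $(X\times X)_\perf$. So (3) follows by base change.
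\end{proof}

\begin{example}[The bounds are sharp]\label{ex:sharp}
Let $m\ge1$, and let $S\subset\mathbb A^{m+1}$ be the hyperplane $t_0+\cdots+t_m=0$. In $\cO_S^{m+1}\oplus\cO_S^{m+1}$ consider the first summand and the graph of $\operatorname{diag}(t_0,\dots,t_m)$. Their projectivizations are relative Schubert varieties, with intersection
\[
R=\{t_0y_0=\cdots=t_my_m=0\}\subset S\times\PP^m,
\]
and $D=\{t_0\cdots t_m=0\}$. The expected dimension of $R$ is $m-1$. Every component has this dimension except $\Rex=\{0\}\times\PP^m$. Grade $\cO_R$ by degree in $t$. Its part $\cC$ of degree one is a sheaf on $\PP^m$ with resolution
\[
0\to\cO(-m-1)\to\cO(-1)^{m+1}\to\cO^m\to\cC\to0,
\]
where the first map has entries $\prod_{j\ne i}y_j$. If $m=1$, then $\cC=0$, so $S'$ is a reduced point while $D$ is a double point. If $m=2$, then $h^0(\cC)=3$, so $\cO_S\to\pi_*\cO_R$ is not surjective. If $m\ge3$, then $H^{m-2}(\cC)=k$, so $R^{m-2}\pi_*\cO_R\ne0$.
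\end{example}

\section{Nonvanishing over a point}\label{sec:point}

We now prove Theorem~\ref{thm:point}. The intersection $Y$ will contain a smaller Grassmannian $Z$, near which it is a family of affine cones cut out by linear and bilinear equations. We divide the variables into a \emph{chain} and a \emph{core}. The chain equations have a unique solution up to scaling over a general point of $Z$, and the degrees of this solution are Fibonacci numbers. The core equations turn this solution into a very negative line bundle on $Z$, which we detect by duality. For the core we push forward a Koszul complex, as in the theory of multigraded resultants \cite{GKZ,We}.

\subsection{A criterion for nonvanishing}
The following lemma lets us ignore everything about $Y$ away from $Z$.

\begin{lemma}\label{lem:detect}
Let $Y$ be a projective scheme with an open subscheme $U=\Spec_Z\cA$, where $Z$ is a smooth projective variety of dimension $b$. Let $C\subseteq U$ be closed in $Y$, and let $\theta\colon\cA\to\omega_Z[\kappa]$ be a morphism in the derived category of $Z$. Suppose that over some open subset of $Z$ there is a bounded complex $\cT$ of quasicoherent $\cA$-modules supported on $C$, and a morphism $\cT\to\cA$ in the derived category of $\cA$-modules whose composite with $\theta$ is nonzero. Then $H^{b-\kappa}(Y,\cO_Y)\ne0$.
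\end{lemma}

\begin{proof}
The morphism $\cT\to\cA$ factors through the local cohomology complex $\mathbf R\underline\Gamma_C\cA$. So the composite $\mathbf R\underline\Gamma_C\cA\to\cA\to\omega_Z[\kappa]$ is nonzero on an open set, and hence on $Z$. By Serre-Grothendieck duality, the induced map
\[
H^{b-\kappa}_C(U,\cO_U)\to H^{b-\kappa}(U,\cO_U)\to H^b(Z,\omega_Z)
\]
is nonzero. By excision, the first arrow factors through $H^{b-\kappa}(Y,\cO_Y)$.
\end{proof}

\subsection{The two Schubert varieties}
Fix $\kappa\in\{1,2\}$. The case $\kappa=2$ will give part (1) of the theorem, and $\kappa=1$ will give part (2).

We use a totally ordered set of indices, each of which is a \emph{row} or a \emph{column}. Write $v\sim w$ if $v$ and $w$ have different types. The first indices $0,1,\dots,21$ form the \emph{chain}; the even ones are rows and the odd ones are columns. They are followed by the \emph{core}, which consists of $3$ rows and $6-\kappa$ columns. Put
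\[
n_j=1+\#\{i<j: i\sim j\}\ \text{ for $j$ in the chain},\qquad
n_v=\#\{w:w\sim v\}-1\ \text{ for $v$ in the core}.
\]
There are $14$ rows and $17-\kappa$ columns, and $\sum_vn_v\le143+45+65=253$.

Let $h=6000$ and $H=k^{2h}$. Put $H_v=H$ if $v$ is a row, and $H_v=H^*$, with the dual basis, if $v$ is a column. If $v$ is the $i$th index of its type ($1\le i\le 16$), let $U_v^-$ be the span of the first $300i$ basis vectors of $H_v$, and $U_v^+$ the span of the last $h+n_v-300i$. Both dimensions lie between $300$ and $h-3$. Thus $U_v=U_v^-\oplus U_v^+$ has dimension $h+n_v$. Within each type the spaces $U_v^-$ increase and the spaces $U_v^+$ decrease, and $\dim(U_v+U_w)\ge h+300$ for $v\ne w$.

Let $\mathbf H=K\oplus H\oplus K'$, where $K$ has a basis $\{k_v\}$ indexed by the rows and $(K')^*$ has a basis $\{k_v\}$ indexed by the columns. So $\dim\mathbf H=12031-\kappa$. Let $K_v^-$ be the span of the $k_w$ with $w\le v$ of the same type as $v$, and define $K_v^+$ likewise with $w\ge v$. For $V\in\Gr(h+14,\mathbf H)$, put $V_v=V$ if $v$ is a row and $V_v=V^\perp\subset\mathbf H^*$ if $v$ is a column. Consider the conditions
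\begin{equation}\label{eq:schubert}
\dim V_v\cap(K_v^\pm\oplus U_v^\pm)\ge\dim K_v^\pm .
\end{equation}
The spaces $K_v^-\oplus U_v^-$ for rows, together with the annihilators of the spaces $K_v^+\oplus U_v^+$ for columns, are totally ordered by inclusion. So the corresponding conditions define a Schubert variety $\Omega_1$. The remaining conditions similarly define a Schubert variety $\Omega_2$. Set
\[
Y=\Omega_1\cap\Omega_2\ \text{ if }\kappa=2,\qquad Y=(\Omega_1\cap\Omega_2)_{\mathrm{red}}\ \text{ if }\kappa=1.
\]
We will show that $H^{h^2-\kappa}(Y,\cO_Y)\ne0$.

\subsection{Local equations}
Let $Z=\Gr(h,H)$, so that $\dim Z=h^2$ and $\omega_Z=\cO(-12000)$. For $E\in Z$, put $E_v=E$ for rows and $E_v=E^\perp$ for columns. The quotients $H_v/E_v$ form a vector bundle $\cN_v$ on $Z$, of rank $h$ and determinant $\cO(1)$.

Let $\mathbf U$ be the open set of those $V$ that surject onto $K$ and meet $K'$ trivially. Sending $V$ to the image $E$ of $V\cap(H\oplus K')$ in $H$ makes $\mathbf U$ a bundle of affine spaces over $Z$. It has a zero section $E\mapsto K\oplus E$, whose image is projective and lies in $Y$. Scaling the $k_v$ gives a grading
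\[
Y\cap\mathbf U=\Spec_Z\cA,\qquad \cA=\bigoplus_\nu\cA_\nu,
\]
by tuples $\nu=(\nu_v)$ of nonnegative integers. Each $\cA_\nu$ is coherent.

Let $Z'\subseteq Z$ be the open set of those $E$ for which:
\begin{enumerate}[(i)]
\item $E_v\cap U_v^\pm=0$ for all $v$;
\item the sum of the spaces $E_v\cap U_v$ over all rows is direct, and so is the sum over all columns;
\item an element of the sum over all columns is determined by its first $300$ coordinates, and also by its last $300$ coordinates.
\end{enumerate}

\begin{lemma}\label{lem:codim}
The complement of $Z'$ has codimension at least $4$.
\end{lemma}

\begin{proof}
For (i) this follows from $\dim U_v^\pm\le h-3$. If (ii) fails, take a minimal dependent family. This gives vectors $x_v\in E_v\cap U_v$, for $t\ge2$ indices of one type, that have sum zero and span a space of dimension $t-1$. The tuples in $\prod U_v$ with sum zero have dimension at most $th+253-(h+300)$. Requiring $E_v$ to contain the span imposes $(t-1)h$ conditions. So (ii) fails in codimension at least $47$.

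If (ii) holds and (iii) fails, there are $t\ge1$ independent vectors $x_v\in E_v\cap U_v$ whose sum has $300$ specified coordinates equal to zero. Such tuples have dimension at most $th+253-300$, and they impose $th$ conditions on $E$. The codimension is again at least $47$.
\end{proof}

For $x\in H$ and $y\in H^*$, let $\beta(x,y)=\sum_{l\le h}x_ly_l$ be the first half of the natural pairing.

\begin{lemma}\label{lem:equations}
Over $Z'$, the scheme $\Omega_1\cap\Omega_2\cap\mathbf U$ is isomorphic to the subscheme of $Z'\times\prod_vU_v$ defined by
\begin{equation}\label{eq:system}
x_v\in E_v\ \text{ for all }v,\qquad \beta(x_v,x_w)=0\ \text{ for all rows $v$ and columns $w$}.
\end{equation}
The grading is by degree in the vectors $x_v$.
\end{lemma}

\begin{proof}
We argue with points valued in an arbitrary scheme. We have $V_v\cap H_v\subseteq E_v$, so by (i) the map from $U_v^\pm$ to the quotient by $V_v$ is an inclusion of a subbundle. The determinantal conditions \eqref{eq:schubert} therefore say that there are unique $x_v^\pm\in U_v^\pm$ with
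\[
k_v+x_v^-\in V_v\qquad\text{and}\qquad k_v-x_v^+\in V_v.
\]
Then $x_v=x_v^-+x_v^+$ lies in $E_v$. For a row $v$ and a column $w$, pairing $k_v+x_v^-$ with $k_w+x_w^-$ gives $\beta(x_v,x_w)=0$.

Conversely, take a solution of \eqref{eq:system}, and let $\{k_w^*\}$ be the dual basis of $K'$. Let $V$ be spanned by the vectors $k_v+x_v^-$ for rows $v$ and the vectors $e-\sum_wx_w^-(e)k_w^*$ for $e\in E$. The equations show that $V$ contains $x_v$ for each row $v$, and is annihilated by $k_w+x_w^-$ and by $x_w$ for each column $w$. So $V$ satisfies \eqref{eq:schubert}. The two constructions are mutually inverse.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $E\in Z'$. For each $v$, choose a linearly independent set of vectors in $E_v\cap U_v$, possibly empty. Let $E$ vary in $Z$, and let each vector vary in its space $U_v$. Then the equations $x\in E_v$ for the chosen vectors, and the functions $\beta(x,y)$ for all pairs of a chosen row vector and a chosen column vector, have independent differentials.
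\end{lemma}

\begin{proof}
Deform $E$ by $\phi\colon E\to H/E$, deform each row vector $x$ by $\dot x$, and keep the column vectors $y$ fixed. The differentials are
\[
\dot x-\phi(x)\in H/E,\qquad y\circ\phi\in E^*,\qquad\beta(\dot x,y)\in k.
\]
We must give them arbitrary values $\xi_x$, $\zeta_y$ and $c_{xy}$. The vectors $y$ are independent by (ii), so there is a map $\phi_0$ with $y\circ\phi_0=\zeta_y$ for all $y$. By (iii), we can choose the first $300$ coordinates of $\dot x$ so that $\beta(\dot x,y)=c_{xy}$ for all $y$. We can then choose its last $300$ coordinates so that every $y$ annihilates $r_x=\dot x-\phi_0(x)-\xi_x$. We take its other coordinates to be zero. The vectors $x$ are independent by (ii), so there is a map $\phi_1$ with $\phi_1(x)=r_x$ for all $x$ and $y\circ\phi_1=0$ for all $y$. Take $\phi=\phi_0+\phi_1$.
\end{proof}

Thus, if we impose all the linear equations and any subset of the bilinear ones, the solutions in independent vectors form a smooth scheme of the expected dimension over $k$.

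Let $\Gamma\subseteq Z'\times\prod_v\PP(U_v)$ be defined by \eqref{eq:system}. Let $\PP$ be the product of the $\PP(U_v)$ over the core. Each chain index $j$ adds $h+n_j-1$ parameters and the same number of equations. Each core index $v$ occurs in $\dim U_v+1$ equations. So the number of equations involving the core is
\begin{equation}\label{eq:count}
\dim\PP+2(9-\kappa)-3(6-\kappa)=\dim\PP+\kappa.
\end{equation}
Hence $\Gamma$ is smooth of pure dimension $h^2-\kappa$.

\subsection{The chain}
Let $\tZ\subseteq Z'\times\prod_{j=0}^{21}\PP(U_j)$ be defined by the equations that involve only the chain. Let $p\colon\tZ\to Z'$ be the projection, and $L_j$ the pullback of $\cO(1)$ from $\PP(U_j)$. For any index $v$, put
\[
\cG_v=p^*\cN_v\oplus\bigoplus_jL_j,
\]
where $j$ runs over the chain indices with $j<v$ and $j\sim v$. The equations for $x_v$ give a map $U_v\otimes\cO_{\tZ}\to\cG_v$. Let $\Sigma\subset Z$ be the Schubert variety $\{\dim E\cap U_0\ge2\}$. It has codimension $2$, since $\dim U_0=h+1$.

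\begin{lemma}\label{lem:blowup}
There is an open set $Z_1\subseteq Z'$, meeting $\Sigma$ and with complement of codimension at least $2$, over which the following hold.
\begin{enumerate}
\item The variety $\Sigma$ is smooth, and $p$ is its blowup.
\item For $1\le j\le21$, the sequence $0\to L_j^{-1}\to U_j\otimes\cO_{\tZ}\to\cG_j\to0$ is exact.
\item If $\kappa=2$, then $\Gamma$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
First remove the locus $\dim E\cap U_0\ge3$. Then $\Sigma$ is smooth, and the variety of pairs consisting of $E$ and a line in $E\cap U_0$ is its blowup.

For $j\ge1$, let $\Gamma_j$ parametrize solutions of the equations for the indices $0,\dots,j$, with a line in $U_i$ for each $i<j$ and a plane in $U_j$. By Lemma~\ref{lem:smooth}, $\dim\Gamma_j\le h^2-2$. A point of $\Gamma_j$ lies over $\Sigma$ exactly when its line in $U_0$ extends to a plane in $E\cap U_0$. Choosing this plane adds $h-1$ parameters and $h$ equations. By Lemma~\ref{lem:smooth} again, the part of $\Gamma_j$ over $\Sigma$ has dimension at most $h^2-3$. The same two bounds hold for $\Gamma$ if $\kappa=2$.

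Remove the images of the $\Gamma_j$, and also the image of $\Gamma$ if $\kappa=2$. These are closed sets of codimension at least $2$ that do not contain $\Sigma\cap Z'$. Over what remains, each $x_j$ with $j\ge1$ is determined up to scaling by the earlier vectors. The map to $\cG_j$ then has a one-dimensional kernel at every point, so it is surjective. This gives (1) and (2) by induction on $j$.
\end{proof}

From now on $\tZ$ denotes the part over $Z_1$, and $Z^\circ=Z_1\setminus\Sigma$. A line bundle on $\tZ$ has a \emph{fiber degree}, which is its degree on the exceptional lines. If this is nonnegative, its higher direct images under $p$ vanish. It also has a \emph{base degree}, which is its class in $\Pic Z^\circ=\Pic Z=\mathbb Z$.

The bundle $L_0$ has fiber degree $1$ and base degree $1$, and $L_j\cong\det\cG_j$ for $j\ge1$. So every $L_j$ has positive fiber degree. The base degrees satisfy $\delta_j=1+\sum_{i<j,\,i\sim j}\delta_i$, so they are the Fibonacci numbers $1,2,3,5,8,\dots$. In particular,
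\begin{equation}\label{eq:fib}
\delta_{21}=28657>12000.
\end{equation}
Write $L^\nu=\bigotimes_{j}L_j^{\nu_j}$, the product being over the chain.

\begin{lemma}\label{lem:chain}
Over $Z_1$, the map $\cO\otimes\bigotimes_{j}\Sym^{\nu_j}U_j^*\to p_*L^\nu$ is surjective if all $\nu_j\ge1$. If all $\nu_j\ge2$, its kernel is generated by multiples of the chain equations.
\end{lemma}

\begin{proof}
We prove this for the indices $0,\dots,j$ by induction on $j$. The cokernel of $\cN_0^\vee\to U_0^*\otimes\cO$ is locally isomorphic to the ideal of $\Sigma$. The symmetric powers of this ideal equal its ordinary powers, which gives the case $j=0$.

For $j\ge1$, Lemma~\ref{lem:blowup}(2) gives a resolution of $L_j^{\nu_j}$ with terms $\bigwedge^t\cG_j^\vee\otimes\Sym^{\nu_j-t}U_j^*$. Twist it by $L'=\bigotimes_{i<j}L_i^{\nu_i}$. Since all $\nu_i\ge1$, each term is then, locally on $Z_1$, a sum of line bundles of nonnegative fiber degree. So the resolution remains exact under $p_*$, and
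\[
p_*(\cG_j^\vee\otimes L')\otimes\Sym^{\nu_j-1}U_j^*\to p_*L'\otimes\Sym^{\nu_j}U_j^*\to p_*(L'\otimes L_j^{\nu_j})\to0
\]
is exact. Surjectivity follows by induction. If all $\nu_i\ge2$, the exponents of the $L_i$ in the first term are at least $1$, so that term is generated by polynomials. Its image therefore consists of multiples of the equations for $x_j$. The induction hypothesis for the middle term finishes the proof.
\end{proof}

\subsection{The core}
Let $q\colon\tZ\times\PP\to\tZ$ be the projection, and let $\cO_v(1)$ be the hyperplane bundle of the factor $\PP(U_v)$. Over $Z_1$, the scheme $\Gamma$ is the zero locus of a regular section of
\[
\cG=\bigoplus_v\cG_v\otimes\cO_v(1)\ \oplus\ \bigoplus_{(v,w)}\cO_v(1)\otimes\cO_w(1),
\]
where the sums run over core indices and over row-column pairs in the core. This bundle has rank $\dim\PP+\kappa$ by \eqref{eq:count}.

Let $\mu$ be the degree with $\mu_j=2$ on the chain and $\mu_v=1$ on the core. For $\nu\ge\mu$, write $\cO(\nu)=L^\nu\otimes\bigotimes_v\cO_v(\nu_v)$. The Koszul complex with terms $\cK_t(\nu)=\bigwedge^t\cG^\vee\otimes\cO(\nu)$ resolves $\cO_\Gamma(\nu)$. Put $\cW_t(\nu)=q_*\cK_t(\nu)$. When $\nu_v=1$ on the whole core, we call
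\[
\Lambda(\nu)=R^{\dim\PP}q_*\cK_{\dim\PP+\kappa}(\nu)\cong L^\nu\otimes\bigotimes_{v\text{ in the core}}\det\cG_v^{-1}
\]
the \emph{top term}.

\begin{lemma}\label{lem:koszul}
Let $\nu\ge\mu$. Except for the top term:
\begin{enumerate}
\item $R^iq_*\cK_t(\nu)=0$ if $i\ge1$ and $t\le i+1$;
\item $R^1p_*R^iq_*\cK_t(\nu)=0$ if $t\le i+\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\cK_t(\nu)$ using the summands of $\cG$. In each piece the exponent of $\cO_v(1)$ is at least $-\dim U_v$. Equality holds only if $\nu_v=1$ and the piece uses all $\dim U_v+1$ equations involving $v$. Suppose that equality holds for exactly $a$ rows and $b$ columns of the core. The piece then has a direct image only in degree $i=\sum(\dim U_v-1)$, the sum being over these indices. Counting the equations that involve them gives
\[
t-i\ge2a+2b-ab=4-(a-2)(b-2).
\]
Here $a\le3$ and $b\le6-\kappa$. The right side equals $0$ for $(a,b)=(0,0)$, equals $1$ for $(3,5)$, equals $2$ for $(1,0)$, $(0,1)$ and $(3,4)$, and is at least $3$ otherwise. The case $(3,6-\kappa)$ is the top term. This proves (1).

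For (2), a piece with $t\le i+\kappa$ other than the top term either has $i=0$ and $t\le2$, or uses exactly the equations involving one core index. In both cases each $L_j^{-1}$ occurs at most twice. Since $\nu_j\ge2$, all fiber degrees are nonnegative.
\end{proof}

We next define graded modules $\cM\subseteq\cM'$ over $Z'$, concentrated in degrees $\nu\ge\mu$. Let $\cC=\cO_{Z'}\otimes\bigotimes_v\Sym U_v^*$, and let $\cJ\subset\cC$ be the ideal of the equations \eqref{eq:system}.
\begin{itemize}
\item If $\kappa=2$, put $\cM_\nu=\cJ_\nu$ and $\cM'_\nu=\cC_\nu$. Then $\cM'/\cM$ is the ideal $\cA_{\ge\mu}$ of $\cA$.
\item If $\kappa=1$, put $\cM_\nu=\cA_\nu$, and let $\cM'_\nu$ be the direct image of $\cO_\Gamma(\nu)$ on $Z'$.
\end{itemize}
In the second case $\cM'$ is an $\cA$-module because $\Gamma$ is reduced. A form of degree $\nu\ge\mu$ vanishes wherever some $x_v$ is zero, so it is nilpotent modulo $\cJ$ exactly when it vanishes on $\Gamma$. Hence $\cM\to\cM'$ is injective.

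\begin{prop}\label{prop:torsion}
Over $Z_1$, the module $\cT=\cM'/\cM$ has only finitely many nonzero graded pieces, and they are supported on $\Sigma$. In particular, $\cT$ is supported on the zero section there.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:chain}, $\cT_\nu$ is the cokernel of $p_*\cW_1(\nu)\to p_*\cW_0(\nu)$ if $\kappa=2$, and of $p_*\cW_0(\nu)\to(pq)_*\cO_\Gamma(\nu)$ if $\kappa=1$. In the first case the Koszul complex is exact, since $\Gamma$ is empty over $Z_1$. In both cases, the spectral sequence for $\mathbf R(pq)_*$ of the Koszul complex shows that $\cT_\nu$ vanishes wherever
\[
R^i(pq)_*\cK_{i+\kappa-1}(\nu)=0\quad\text{for all }i\ge1.
\]
By Lemma~\ref{lem:koszul}, the only possible contribution to these sheaves is $R^1p_*\Lambda(\nu)$, which is supported on $\Sigma$. It occurs only when $\nu_v=1$ on the core and $\Lambda(\nu)$ has negative fiber degree. Every $L_j$ has positive fiber degree, so this leaves finitely many $\nu$.
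\end{proof}

\subsection{The cohomology class}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We work in degree $\mu$ and omit it from $\cK_t$, $\cW_t$ and $\Lambda$. Each $L_j$ is a summand of $\cG_v$ for at least three core indices $v$, so it has negative exponent in $\Lambda$. Therefore $\Lambda$ has fiber degree at most $-2$. By \eqref{eq:fib}, $\Lambda|_{Z^\circ}\cong\cO(-e)$ with $e>12000$.

\emph{Step 1: an extension on $\tZ$.} We construct an exact sequence
\begin{equation}\label{eq:ext}
0\to\Lambda\to\cE\to\cE'\to0
\end{equation}
in which $\cE$ is a quotient of $\cW_{\kappa-1}$.

Suppose $\kappa=1$, and consider the spectral sequence with terms $R^iq_*\cK_t$ converging to $R^{i-t}q_*\cO_\Gamma(\mu)$. By Lemma~\ref{lem:koszul}(1), its only terms of total degree at least $-1$ are $\cW_0$, $\cW_1$ and $\Lambda$. The term $\Lambda$ has total degree $-1$ and receives no differential, and the abutment vanishes in that degree. So $\Lambda$ injects into $\cE=\coker(\cW_1\to\cW_0)$, with quotient $\cE'=q_*\cO_\Gamma(\mu)$.

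Suppose $\kappa=2$. The Koszul complex is exact, so $\cW_1\to\cW_0$ is surjective by Lemma~\ref{lem:koszul}(1). Let $\mathcal Z_t=\ker(\cK_t\to\cK_{t-1})$. By the same lemma, the connecting maps $R^{t-1}q_*\mathcal Z_t\to R^tq_*\mathcal Z_{t+1}$ are surjective for $t\ge1$. Their composite for $1\le t\le\dim\PP$ is a surjection $\ker(\cW_1\to\cW_0)\to\Lambda$. Pushing out along it gives \eqref{eq:ext} with $\cE'=\cW_0$.

In both cases the natural map $\cM'_\mu\to p_*\cE'$ is surjective: it is the identity if $\kappa=1$, and Lemma~\ref{lem:chain} applies if $\kappa=2$.

\emph{Step 2: a class on $Z'$.} There is a vector bundle $\cF$ on $Z'$ with a surjection $\cF\to\cM_\mu$, such that over $Z_1$ the composite $\cF\to p_*\cE'$ lifts to $p_*\cE$. For $\kappa=1$, take $\cF=\cC_\mu$. For $\kappa=2$, take the degree $\mu$ part of the locally free $\cC$-module on the equations \eqref{eq:system}. The lift sends the chain equations to zero and the other equations to the corresponding summands of $\cW_1$.

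Over $Z^\circ$, the lift restricts to a map $\ker(\cF\to\cM_\mu)\to\cO(-e)$. This map extends to $Z'$, because $Z'\setminus Z^\circ$ has codimension at least $2$. Pushing out along it gives a class
\[
\theta_0\in\Ext^1_{Z'}(\cM_\mu,\cO(-e)).
\]
Over $Z^\circ$ we have $\cM_\mu=\cM'_\mu$ by Proposition~\ref{prop:torsion}, and there $\theta_0$ is the pullback of \eqref{eq:ext}.

\emph{Step 3: the class does not extend to $\cM'_\mu$.} Let $Z_2\subseteq Z_1$ be any affine open set meeting $\Sigma$, and put $\tZ_2=p^{-1}(Z_2)$. Consider the composite
\begin{equation}\label{eq:connect}
H^0(Z_2,\cM'_\mu)\to H^0(\tZ_2,\cE')\to H^1(\tZ_2,\Lambda)\to H^1(Z_2\setminus\Sigma,\cO(-e)).
\end{equation}
The first map is surjective by Step 1. The second is surjective because $H^1(\tZ_2,\cE)$ is a quotient of $H^1(\tZ_2,\cW_{\kappa-1})$, which vanishes by Lemma~\ref{lem:koszul}(2). The group $H^1(\tZ_2,\Lambda)$ is nonzero, since it surjects onto $H^1$ of the restriction of $\Lambda$ to an exceptional line. Here we have twice used that the fibers of $p$ have dimension at most one.

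The last map is injective. Indeed, if $\Xi$ is the exceptional divisor, its kernel is a quotient of $\varinjlim_nH^0(\tZ_2,\Lambda(n\Xi)/\Lambda)$. This vanishes because each $\Lambda(n\Xi)$ with $n\ge1$ has negative fiber degree.

So \eqref{eq:connect} is nonzero. It is the connecting map of $\theta_0$ over $Z_2\setminus\Sigma$. If $\theta_0$ came from $\Ext^1_{Z_2}(\cM'_\mu,\cO(-e))$, this map would factor through $H^1(Z_2,\cO(-e))=0$. Hence, writing $\partial\colon\cT\to\cM[1]$ for the connecting morphism, the composite
\[
\theta_0\partial\colon\cT_\mu\to\cO(-e)[2]
\]
is nonzero over $Z_2$.

\emph{Step 4: conclusion.} Since $e>12000$, there is a map $s\colon\cO(-e)\to\omega_Z$ that does not vanish identically on $\Sigma$. Choose $Z_2$ so that $s$ is an isomorphism on it. If $\kappa=2$, then $\cA_\mu=\cT_\mu$ over $Z'$, and we put $\theta=s\theta_0\partial$. If $\kappa=1$, then $\cA_\mu=\cM_\mu$, and we put $\theta=s\theta_0$. In both cases $\theta\in\Ext^\kappa_{Z'}(\cA_\mu,\omega_Z)$.

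By Lemma~\ref{lem:codim}, the local cohomology of $\omega_Z$ along $Z\setminus Z'$ vanishes in degrees at most $3$. So $\theta$ extends to a class in $\Ext^\kappa_Z(\cA_\mu,\omega_Z)$. Compose it with the projection $\cA\to\cA_\mu$.

Now apply Lemma~\ref{lem:detect} over $Z_2$, with $C$ the zero section. Use the inclusion $\cT\subseteq\cA$ if $\kappa=2$, and the morphism $\cT[-1]\to\cM\subseteq\cA$ if $\kappa=1$. The source is supported on $C$ by Proposition~\ref{prop:torsion}, and the composite with $\theta$ is nonzero by Step 3. We conclude that $H^{h^2-\kappa}(Y,\cO_Y)\ne0$.
\end{proof}

\section{Brill-Noether varieties of special curves}

We use the description of Brill-Noether varieties from \cite[\S6.1]{CP} and \cite{ACT}.

\begin{proof}[Proof of Corollary~\ref{cor:bn}]
Let $g$ be the genus of $C$, and fix $n\ge2g$. On $S=\Pic^d(C)$ there is a vector bundle $\cH$ with fibers $H^0(C,L(np+nq))$. It has two partial flags of subbundles, with fibers $H^0(C,L(nq-ap))$ and $H^0(C,L(np-bq))$ for $0\le a,b\le d$. The scheme $G^{r,\alpha,\beta}_d(C,p,q)$ is the intersection in $\Gr(r+1,\cH)$ of two relative Schubert varieties for these flags. Their codimensions are $(r+1)n+|\alpha|$ and $(r+1)n+|\beta|$, so the expected dimension of the intersection is
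\[
g-(r+1)(g-d+r)-|\alpha|-|\beta|=\rho.
\]
Locally on $S$ the partial flags extend to complete flags. Since $S$ is smooth, the excess locus is the union of the components of dimension greater than $\rho$. Now apply Theorem~\ref{thm:main}(2).
\end{proof}

\subsection{A question on Euler characteristics}
The applications in \cite{CP} concern Euler characteristics. The proof of Theorem~\ref{thm:point} finds one nonzero cohomology group and says nothing about the others, so it does not settle the following.

\begin{question}
Is there a nonempty intersection $Y$ of two Schubert varieties with $\chi(Y,\cO_Y)\ne1$? Is there one with $H^0(Y,\cO_Y)\ne k$?
\end{question}

\end{document}
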